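\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Cr}{\operatorname{cr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\form}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Short proofs for the 2-page crossing numbers\\ of $K_n$ and $K_{m,n}$ via signed counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
De Klerk and Pasechnik showed by computer that the $2$-page crossing number
$\nu_2(K_n)$ equals the Harary--Hill number $Z(n)$ for $n\le18$ and $n=20,24$,
and is asymptotically at least $0.9253\,Z(n)$. Equality is now known for all
$n$. We prove it by a direct count: the crossings of any $2$-page drawing of
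$K_n$ can be given weights in $\{-1,0,1\}$ that add up to exactly $Z(n)$. The
argument needs no induction, linear algebra or computer. We also give a short
proof, based on OpenAI's rank method, that $\nu_2(K_{m,n})$ equals the
Zarankiewicz number. This contains the theorem of de Klerk and Pasechnik on
$K_{7,n}$ and $K_{8,n}$.
\end{abstract}

\noindent{\bf Keywords:} $2$-page crossing number, complete graph, complete
bipartite graph, double counting

\noindent{\bf AMS Subject Classification:} 05C10, 05C62, 68R10

\section{Introduction}

The {\em crossing number} $\Cr(G)$ is the least number of crossings with which
a graph $G$ can be drawn in the plane. The {\em $2$-page crossing number}
$\nu_2(G)$ is the same minimum over drawings that put the vertices on a line,
the {\em spine}, and each edge in one of the two half-planes, or {\em pages},
that it bounds. Two edges on one page must cross if their ends alternate along
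the spine, and semicircular edges have no other crossings. We therefore take
the crossings of a $2$-page drawing to be exactly these pairs of edges.

\subsection{Plane drawings of $K_{m,n}$ and $K_n$}

Put
\[
Z(m,n)=\Bigl\lfloor\frac m2\Bigr\rfloor\Bigl\lfloor\frac{m-1}2\Bigr\rfloor
\Bigl\lfloor\frac n2\Bigr\rfloor\Bigl\lfloor\frac{n-1}2\Bigr\rfloor,
\qquad
Z(n)=\binom{\floor{n/2}}2\binom{\floor{(n-1)/2}}2 .
\]
The Zarankiewicz conjecture $\Cr(K_{m,n})=Z(m,n)$ and the Harary--Hill
conjecture $\Cr(K_n)=Z(n)$ were proved in 2026 by OpenAI \cite{OAb,OAc}. The
proofs combine signed intersections of cycles with polynomial interpolation and
dimension counts. Balko \cite{Balko}, Salazar \cite{Salazar}, and Schaefer and
\v{S}tefankovi\v{c} \cite{SS} have given expositions and extensions.

\subsection{The $2$-page problem for $K_{m,n}$ and $K_n$}

Using maximum cut computations and semidefinite programming, de Klerk and
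Pasechnik \cite[Theorem~1]{dKP} proved that
\begin{itemize}
\item[(A)] $\nu_2(K_n)=Z(n)$ for $n\le18$ and for $n\in\{20,24\}$;
\item[(B)] $\lim_{n\to\infty}\nu_2(K_n)/Z(n)\ge0.9253$.
\end{itemize}
Their Theorem~2 states that
\begin{itemize}
\item[(C)] $\nu_2(K_{m,n})=Z(m,n)+O(n)$ for $m\in\{7,8\}$.
\end{itemize}
Soon afterwards \'Abrego, Aichholzer, Fern\'andez-Merchant, Ramos and Salazar
\cite{AAFRS} proved $\nu_2(K_n)=Z(n)$ for all $n$. They define $k$-edges for
topological drawings and use the classification of drawings of $K_4$ to count
crossings in terms of them. They then sum by parts twice, and bound the
resulting cumulative counts by induction, keeping track of the edges that are
invariant under deletion of a vertex. For $K_{m,n}$ we know of no proof of the
general $2$-page formula earlier than \cite{OAb}.

\subsection{Main results}

We prove the following two known theorems from first principles. The first
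contains (A) and (B), with $1$ in place of $0.9253$. The second contains (C).

\begin{theorem}\label{thm:kn}
For every positive integer $n$, $\nu_2(K_n)=Z(n)$.
\end{theorem}

\begin{theorem}\label{thm:kmn}
For all positive integers $m$ and $n$, $\nu_2(K_{m,n})=Z(m,n)$.
\end{theorem}

The main contribution is the proof of Theorem~\ref{thm:kn}. One identity,
Lemma~\ref{lem:signed}, replaces all the steps of \cite{AAFRS} listed above,
and it gives the upper bound as well. The identity was found by unwinding the
induction in \cite{AAFRS}. The statistics $\alpha,\beta$ below, and the idea of
reflecting the values they take on one page, come from Lemmas~3 and~5 of that
paper.

The proof of Theorem~\ref{thm:kmn} is a shortening of \cite{OAb}. Its plan, the
form (\ref{eq:form}), and the statements of Lemmas~\ref{lem:order}
and~\ref{lem:rank} are taken from there. We replace the topological argument by
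an explicit formula, and the inductive interpolation lemma by a sum of squares.
We also replace the subspace inequality, proved there with filtrations and
polynomial minors, by a short argument adapted from \cite{OAc}. The technique of
\cite{OAc} is also carried over to $K_{m,n}$ in \cite{SS}.

\subsubsection*{Outline of this paper}

Section~\ref{sec:lattice} counts the crossings of $K_n$ as lattice points in
rectangles, and Section~\ref{sec:signed} attaches signs to these points to prove
Theorem~\ref{thm:kn}. Independently, Section~\ref{sec:rank} bounds the crossings
of $K_{m,n}$ by a sum of ranks, and Section~\ref{sec:dim} estimates that sum to
prove Theorem~\ref{thm:kmn}. Section~\ref{sec:remarks} contains two remarks.

\section{Formulating $\nu_2(K_n)$ as a lattice point count}\label{sec:lattice}

Theorem~\ref{thm:kn} is trivial for $n\le3$. Fix a $2$-page drawing $D$ of
$K_n$, $n\ge4$, with vertices $1,\dots,n$ in spine order. For an edge $e=bc$
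with $b<c$, there are $i=b-1$ vertices to its left and $j=n-c$ to its right.
Let
\begin{align*}
\alpha&=\#\{a<b:\ ac\text{ is on the same page as }e\},\\
\beta&=\#\{d>c:\ bd\text{ is on the same page as }e\}.
\end{align*}
In sums over $e$, the symbols $i,j,\alpha,\beta$ always refer to the edge $e$.

A crossing is a quadruple $a<b<c<d$ with $ac$ and $bd$ on a common page. That
page either is the page of the middle edge $bc$ or is not. Hence the number of
crossings is
\begin{equation}\label{eq:cr}
\Cr(D)=\sum_e\bigl(\alpha\beta+(i-\alpha)(j-\beta)\bigr).
\end{equation}
The term for $e$ counts the lattice points in the two rectangles
$(0,\alpha]\times(0,\beta]$ and $(\alpha,i]\times(\beta,j]$. We count these
points with signs instead. Put $s(k,l)=\sgn(n-2k-2l)\in\{-1,0,1\}$ and
\begin{equation}\label{eq:W}
W(D)=\sum_e\Biggl(\ \sum_{k=1}^{\alpha}\sum_{l=1}^{\beta}s(k,l)
\ -\sum_{k=\alpha+1}^{i}\ \sum_{l=\beta+1}^{j}s(k,l)\Biggr).
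\end{equation}
Comparing with (\ref{eq:cr}) term by term gives $\Cr(D)\ge W(D)$.

\section{The signed count: proof of Theorem~\ref{thm:kn}}\label{sec:signed}

\subsection{Proof of the lower bound}

The lower bound is immediate from the following identity.

\begin{lemma}\label{lem:signed}
Every $2$-page drawing $D$ of $K_n$ has $W(D)=Z(n)$.
\end{lemma}

\begin{proof}
Let $S(x,y)=\sum_{k=1}^x\sum_{l=1}^ys(k,l)$. Expand the second rectangle in
(\ref{eq:W}) by inclusion--exclusion. The terms $S(\alpha,\beta)$ cancel,
leaving
\begin{equation}\label{eq:split}
W(D)=\sum_eS(\alpha,j)+\sum_eS(i,\beta)-\sum_eS(i,j).
\end{equation}
We show that these three sums are equal. For nonnegative integers $x,x',j$,
\begin{equation}\label{eq:reflect}
S(x,j)=S(x',j)\qquad\text{if }x+x'+j=n-2.
\end{equation}
Indeed, for $x\le x'$ the difference is the sum of $s$ over
$(x,x']\times(0,j]$. The half-turn $(k,l)\mapsto(x+x'+1-k,\ j+1-l)$ of this
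rectangle sends $k+l$ to $n-(k+l)$, and so it negates $s$.

Now fix $c$, and with it $j=n-c$. Suppose that $p$ of the $c-1$ edges $bc$ with
$b<c$ are on the upper page. On these edges $\alpha$ takes the values
$0,\dots,p-1$, and on the others it takes the values $0,\dots,c-2-p$. By
(\ref{eq:reflect}) we may replace each value $x$ of the second list by $c-2-x$
without changing $S(x,j)$. The two lists then make up $0,\dots,c-2$, which are
the values of $i$. Summing over $c$ gives $\sum_eS(\alpha,j)=\sum_eS(i,j)$.
Reversing the spine gives $\sum_eS(i,\beta)=\sum_eS(i,j)$.

Thus $W(D)=\sum_eS(i,j)$, which does not depend on $D$. To evaluate it, note
that $(i,j)$ runs over the nonnegative pairs with $i+j\le n-2$. There are $t-1$
positive pairs $(k,l)$ with $k+l=t$, and each lies in $\binom{n-t}2$ of the
rectangles $(0,i]\times(0,j]$. Pairing $t$ with $n-t$, we obtain a telescoping
sum:
\begin{align*}
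W(D)&=\sum_{t=2}^{n-2}\sgn(n-2t)\,(t-1)\binom{n-t}2\\
&=\sum_{t=2}^{\floor{n/2}}\biggl((t-1)\binom{n-t}2-(n-t-1)\binom t2\biggr)\\
&=\sum_{t=2}^{\floor{n/2}}\biggl(\binom t2\binom{n-t-1}2
-\binom{t-1}2\binom{n-t}2\biggr)=Z(n).\qedhere
\end{align*}
\end{proof}

\subsection{Proof of the upper bound}

Drawings with $Z(n)$ crossings go back to Bla\v{z}ek and Koman \cite{BK}, and
Lemma~\ref{lem:signed} makes the standard construction easy to verify. Put $bc$
on the upper page exactly when $b+c$ is congruent modulo $n$ to one of
$0,\dots,\floor{n/2}-1$. This divides the integers into alternate upper and
lower runs, of lengths $\floor{n/2}$ and $\ceil{n/2}$.

Fix $e=bc$. The edges $ac$ ($a<b$), $e$, and $bd$ ($d>c$) have endpoint sums
$c+1,\dots,b+n$. These are distinct modulo $n$, and $\alpha+\beta+1$ of them
belong to the page of $e$. So $\alpha+\beta\le\ceil{n/2}-1<n/2$, and $s=1$ on
the first rectangle in (\ref{eq:W}). If the second rectangle is nonempty, the
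list has sums of the other page on both sides of $b+c$, so it contains the whole
run of $b+c$. Then $\alpha+\beta+2\ge\floor{n/2}+1>n/2$, and $s=-1$ on the
second rectangle. Hence $\Cr(D)=W(D)=Z(n)$, and Theorem~\ref{thm:kn} is proved.
\qed

\section{A rank lower bound for $\nu_2(K_{m,n})$}\label{sec:rank}

We write $[\,\cdot\,]$ for the indicator of a statement. Distinct real numbers
$t_1,\dots,t_m$ have {\em weights} $w_i=\prod_{j\ne i}(t_i-t_j)^{-1}$. The
coefficient of $x^{m-1}$ in Lagrange's interpolation formula shows that
\begin{equation}\label{eq:lagrange}
\sum_iw_if(t_i)=0\qquad\text{for every polynomial $f$ of degree at most }m-2.
\end{equation}

\subsection{The form of a matrix}

Let $m=2r+1\ge3$, and let $V$ be the $r^2$-dimensional space of real polynomials
$P(x,y)$ of degree less than $r$ in each variable. An $m\times m$ matrix $M$
defines a symmetric bilinear form on $V$, depending linearly on $M$:
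\begin{equation}\label{eq:form}
\form M(P,Q)=\sum_{i,j}M_{ij}\,w_iw_j(t_j-t_i)\,P(t_i,t_j)\,Q(t_i,t_j).
\end{equation}
The diagonal of $M$ plays no role, and the rank of $\form M$ is at most the
number of nonzero off-diagonal entries of $M$. Also $(y-x)PQ$ has degree at most
$m-2$ in each variable. So by (\ref{eq:lagrange}), {\em adding to $M_{ij}$ a
function of $i$ alone, or of $j$ alone, does not change $\form M$.}

An {\em order matrix} has entries $N_{ij}=[i\lhd j]$, where $\lhd$ is a strict
linear order on $\{1,\dots,m\}$.

\begin{lemma}\label{lem:order}
The numbers $t_1,\dots,t_m$ can be chosen so that $\form N$ is nondegenerate for
every order matrix $N$.
\end{lemma}

\begin{proof}
In the monomial basis, the determinants of these forms are finitely many
rational functions of the $t_i$, which differ only by a permutation of the
variables. It therefore suffices to find one point at which the determinant for
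$N_{ij}=[i<j]$ is nonzero.

Take $(t_1,\dots,t_m)=(1,3,\dots,2r+1,\,2,4,\dots,2r)$. Let $I$ consist of the
first $r+1$ indices and $J$ of the rest. On each of these blocks $t_i$ increases
and $w_i$ has constant sign. For $i\ne j$, the number
$2N_{ij}-[i\in I]-[j\in J]$ is $\sgn(j-i)$ if $i,j$ lie in the same block, and
is $0$ otherwise. Therefore
\[
2\form N(P,P)=\sum_{(i,j)\in I^2\cup J^2}
\bigl|w_iw_j(t_j-t_i)\bigr|\,P(t_i,t_j)^2 .
\]
If this vanishes, each of the $r+1$ polynomials $P(t_i,y)$, $i\in I$, has $r$
roots and so is zero. This forces $P=0$. Thus $\form N$ is positive definite.
\end{proof}

\subsection{Crossings between two stars}

Fix $t_1,\dots,t_m$ as in Lemma~\ref{lem:order}, and a $2$-page drawing $D$ of
$K_{m,n}$. As in \cite{dKP}, the $m$ vertices $b_1<\dots<b_m$ of one class are
called {\em blue}, and the other $n$ are called {\em red}.

\begin{proposition}\label{pro:stars}
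There are symmetric bilinear forms $A_v,C_v$ on $V$, indexed by the red
vertices, such that every $A_v+C_v$ is nondegenerate and
\[
2\Cr(D)\ge\sum_{u\ne v}\rank(A_u+C_v),
\]
where the sum is over ordered pairs.
\end{proposition}

\begin{proof}
Let $\varepsilon_{vi}$ be $\frac12$ if $vb_i$ is on the upper page, and
$-\frac12$ otherwise. For red vertices $u,v$, possibly equal, put
\[
M^{uv}_{ij}=(\varepsilon_{ui}+\varepsilon_{vj})
\bigl([b_i<b_j]-[u<b_j]-[b_i<v]+[u\le v]\bigr).
\]
Suppose $u\ne v$ and $i\ne j$. The first factor is nonzero precisely when $ub_i$
and $vb_j$ share a page. The second is nonzero precisely when exactly one of
$v,b_j$ lies between $u$ and $b_i$. So the nonzero off-diagonal entries record
crossings, and $\sum_{u\ne v}\rank\form{M^{uv}}\le2\Cr(D)$.

Up to functions of $i$ alone or of $j$ alone, $M^{uv}_{ij}$ equals
\[
\varepsilon_{ui}\bigl([b_i<b_j]-[u<b_j]\bigr)
+\varepsilon_{vj}\bigl([b_i<b_j]-[b_i<v]\bigr).
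\]
The first summand does not involve $v$, and the second does not involve $u$.
Calling their forms $A_u$ and $C_v$, we have $\form{M^{uv}}=A_u+C_v$.

Finally, $M^{vv}_{ij}=(\varepsilon_{vi}+\varepsilon_{vj})[i\prec j]$, where
$\prec$ is the order in which the blue vertices are met by moving right from $v$
and wrapping around. Let $\lhd$ list the upper neighbours of $v$ in the order
$\prec$, followed by its lower neighbours in the reverse order. Then
\begin{equation}\label{eq:diag}
M^{vv}_{ij}=[i\lhd j]-[\varepsilon_{vj}<0]\qquad(i\ne j).
\end{equation}
So $\form{M^{vv}}$ is the form of an order matrix, and is nondegenerate.
\end{proof}

\section{A dimension count: proof of Theorem~\ref{thm:kmn}}\label{sec:dim}

\begin{lemma}\label{lem:rank}
Let $n=2q+1\ge3$. Let $A_v,C_v$ $(1\le v\le n)$ be real symmetric $d\times d$
matrices, and put $B_{uv}=A_u+C_v$. If every $B_{vv}$ is invertible, then
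$\sum_{u\ne v}\rank B_{uv}\ge2dq^2$.
\end{lemma}

\begin{proof}
Let $\omega_1,\dots,\omega_n$ be the weights of the numbers $1,\dots,n$. If $f$
has degree at most $n-2$ in each of two variables, then
\begin{equation}\label{eq:zero}
\sum_{u,v}\omega_u\omega_vf(u,v)B_{uv}=0,
\end{equation}
by (\ref{eq:lagrange}) applied in $v$ to the terms $A_u$ and in $u$ to the terms
$C_v$.

The space $E=\bigoplus_{u\ne v}\mathbb R^d/\ker B_{uv}$ has dimension
$\sum_{u\ne v}\rank B_{uv}$. It carries the nondegenerate symmetric form
$\bigoplus_{u\ne v}\omega_u\omega_v(u-v)B_{uv}$. Let $\mathcal F$ be the
$dq^2$-dimensional space of $\mathbb R^d$-valued polynomials $F(y,z)$ of degree
less than $q$ in each variable. Evaluation at the pairs $(u,v)$ maps
$\mathcal F$ to $E$. For $F,G\in\mathcal F$, equation (\ref{eq:zero}) applies to
the entries of $(y-z)FG^T$, and shows that the images of $F$ and $G$ are
orthogonal. The image of $\mathcal F$ thus lies in its own orthogonal
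complement, so its dimension is at most $\frac12\dim E$.

It remains to show that the map is injective. Suppose that $F\ne0$ and
$B_{uv}F(u,v)=0$ for all $u\ne v$. Cancelling a factor $y-z$ from $F$ preserves
these conditions, so we may assume that $F(y,y)$ is not the zero polynomial. Its
degree is less than $n$, so $F(k,k)\ne0$ for some $k\in\{1,\dots,n\}$. Factor
$\prod_{u\ne k}(y-u)=g(y)h(y)$ with $\deg g=\deg h=q$, and apply
(\ref{eq:zero}) to the coordinates of $g(y)h(z)F(y,z)$:
\[
0=\sum_{u,v}\omega_u\omega_v\,g(u)h(v)\,B_{uv}F(u,v)
=\omega_k^2\,g(k)h(k)\,B_{kk}F(k,k).
\]
This contradicts the invertibility of $B_{kk}$.
\end{proof}

For $m=2r+1\ge3$ and $n=2q+1\ge3$, Proposition~\ref{pro:stars} and
Lemma~\ref{lem:rank} with $d=r^2$ give $\nu_2(K_{m,n})\ge r^2q^2=Z(m,n)$. Now
let $m\ge4$ be even. Each crossing survives $m-2$ of the $m$ possible deletions
of a blue vertex, so $(m-2)\nu_2(K_{m,n})\ge m\,\nu_2(K_{m-1,n})$. Since
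$(m-2)Z(m,n)=mZ(m-1,n)$, the lower bound extends to even $m$, and then by
symmetry to even $n$. It is trivial when $\min\{m,n\}\le2$.

For the upper bound we use Zarankiewicz's drawing in its $2$-page form. Split
the two classes as evenly as possible into blocks $X_1,X_2$ and $Y_1,Y_2$, and
place these in the order $X_1,Y_1,X_2,Y_2$. Edges from $X_k$ to $Y_l$ go on the
upper page if $k=l$, and on the lower page otherwise. Only edges joining the
same two blocks can cross, so there are
$\sum_{k,l}\binom{|X_k|}2\binom{|Y_l|}2=Z(m,n)$ crossings. This proves
Theorem~\ref{thm:kmn}. \qed

\section{Concluding remarks}\label{sec:remarks}

Lemma~\ref{lem:signed} also describes the optimal $2$-page drawings of $K_n$.
They are those in which, for every edge, $\alpha\beta>0$ implies
$\alpha+\beta<n/2$, and $(i-\alpha)(j-\beta)>0$ implies $\alpha+\beta+2>n/2$.

The limits displayed in \cite[Theorem~2]{dKP} as a consequence of (C) are
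printed with $\Cr$, although the abstract of that paper shows that $\nu_2$ is
meant. The printed version follows too, because Proposition~\ref{pro:stars}
holds for optimal plane drawings, by an argument with signed intersections as in
\cite{Tutte,OAb}. As usual, take such a drawing $D$ to be polygonal, with no two
adjacent edges crossing. Direct its edges from red to blue, rotate it
generically, and let $D'$ be a sufficiently small translate of it to the right.
Redefine $M^{uv}_{ij}$ as the signed number of intersections of $ub_i$ in $D$
with $vb_j$ in $D'$. The three steps of the proof become the following.
\begin{itemize}
\item For $u\ne v$ and $i\ne j$, the entry is zero unless $ub_i$ and $vb_j$
cross in $D$.
\item Fix a red vertex $o$ and put $H=M^{uv}-M^{uo}-M^{ov}+M^{oo}$. The closed
walks $ub_iob_1u$ in $D$ and $vb_job_1v$ in $D'$ have signed intersection number
zero, as do any two closed plane curves. That is,
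$H_{ij}=H_{i1}+H_{1j}-H_{11}$. Hence $\form H=0$, and
$\form{M^{uv}}=A_u+C_v$ with $A_u=\form{M^{uo}}$ and
$C_v=\form{M^{ov}-M^{oo}}$.
\item For $u=v$ and $i\ne j$, the two edges can meet only near $v$. They do so
precisely when both leave upwards or both leave downwards, and $vb_i$ makes the
smaller angle with the direction of translation. The signs in these two cases
are $+1$ and $-1$. So (\ref{eq:diag}) holds, with $\lhd$ the counterclockwise
order from that direction and $\varepsilon_{vj}<0$ meaning that $vb_j$ leaves
downwards.
\end{itemize}
Section~\ref{sec:dim} now applies unchanged, and recovers the theorem
$\Cr(K_{m,n})=Z(m,n)$ of \cite{OAb}. We do not know whether
Theorem~\ref{thm:kmn} also has a pure counting proof like that of
Theorem~\ref{thm:kn}.

\end{document}
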